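# A short proof of the Guisset–Shao non-uniqueness theorem for singular wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guisset and Shao showed that unique continuation can fail for a wave operator with an inverse-square potential, after a flat change of the potential. We give a short, self-contained proof. The original argument, like that of Alinhac and Baouendi, locates the surfaces on which neighbouring beams can cancel and corrects the beams there order by order. We replace this stage by one explicit formula. The same proof allows arbitrarily singular coefficients.

## 1. The theorem and its background

Let $d\ge2$ and
$$\Omega=(0,\sigma_0)\times\mathcal I,\qquad \mathcal I=\mathcal I'\times(s_-,s_+),$$
where $\mathcal I'\subset\mathbb R^{d-1}$ is open and $(s_-,s_+)$ is a finite interval containing $0$. The coordinates are $(\sigma,y)$, and $s=y^d$.

Let $\mathcal B$ be the algebra of smooth functions $F$ on $\Omega$ for which every $(\sigma\partial_\sigma)^k\partial_y^\alpha F$ is bounded. Call $F$ *flat* if, for all $\alpha$ and $K$, we have $\sigma^{-K}\partial_{\sigma,y}^\alpha F\to0$ as $\sigma\to0$, uniformly in $y$. For a metric $g$, write $\langle\cdot,\cdot\rangle$ for the complex **bilinear** extension of $g^{-1}$.

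**Theorem 1** (Guisset–Shao [GS, Theorem 1.4]). *Let $g$ be a Lorentzian metric on $\Omega$ with entries in $\mathcal B$ and $\inf|\det g|>0$. Let $\xi\in\mathcal B$ be complex-valued, and put $P=\Box_g+\xi\sigma^{-2}$. Suppose that $\langle d\sigma,d\sigma\rangle\ge c\sigma^\gamma$ for some $c>0$ and $\gamma\ge0$, and that a real function $\varphi\in\mathcal B$ satisfies*
$$\langle d\varphi,d\varphi\rangle=0,\qquad 2\operatorname{grad}_g\varphi=\partial_s. \tag{1}$$
*Then there are flat $u,a\in C^\infty(\Omega;\mathbb C)$ with $Pu=au$ and $\operatorname{supp}u=\Omega$.*

In [GS], $\xi$ lies in $\mathcal B_0^\infty=\mathcal B$, while $g$ and $\varphi$ lie in the smaller spaces $\mathcal B_1^\infty$ and $\mathcal B_2^\infty$. The lower bound on $|\det g|$ is tacit there: the proof takes bounds on $g$ to control the coefficients of $\Box_g$. Section 4 shows that nothing is lost by stating it. Without it, the theorem still holds with flatness locally uniform in $y$, and it can fail with uniform flatness.

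**Earlier work.** Building counterexamples from waves of increasing frequency, each dominant in its own thin slab, goes back to Cohen and Pliś; see [H1, §8.9]. Kumano-go [K] gave an early example for the wave operator. Alinhac [A] and Alinhac–Baouendi [AB] proved general local results for smooth coefficients by geometric optics, and Hörmander [H2] gave a Gevrey refinement. Theorem 1 extends [AB], for wave operators, to singular potentials and to the whole of $\Omega$. I know of no proof of it other than that of [GS].

Recently Liao, Lü and Zhang [LLZ, Theorem 2.3] constructed a real-valued example for the flat wave operator across a hyperplane. They add a further series of corrections to the sum of the beams. Their theorem does not cover variable metrics or singular potentials.

**What is new.** The difficulty in Theorem 1 is to make $Pu/u$ smooth at the zeros of $u$. For this, [GS, §§2.2–2.3] carries out four tasks:

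1. It constructs the surfaces on which adjacent beams have equal modulus, and estimates their derivatives.
2. It straightens these surfaces and solves recursively for the Taylor coefficients of a correction on each.
3. It interpolates these coefficients and shows that the surfaces have not moved.
4. It compares the orders of vanishing of $Pu$ and $u$ near each surface.

The local argument of [AB] uses the implicit function theorem and Whitney's extension theorem for the same purpose.

None of this is needed. The new observation is that the uncorrected sum $w$ of the beams satisfies $\langle dw,dw\rangle\ne0$ wherever $w=0$. This makes it possible to write down $u$ and $a$ explicitly (Lemma 2), with a denominator that never vanishes.

The beams below are a streamlined version of those in [AB, GS]. A correction in the spirit of Lemma 2, which preserves the zero set and has a sum of squares as its denominator, is used in [LLZ] for a different purpose: merging two real solutions at a vertex. I therefore claim novelty for the proof of Theorem 1 and for the extension in Theorem 4, but not for the idea of such a correction. No result from the cited papers is used.

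## 2. The correction

Let $P=\Box_g+V$ with $V$ smooth on $\Omega$. The product rule gives
$$e^{-\psi}P(e^\psi w)=Pw+2\langle d\psi,dw\rangle+\big(\Box_g\psi+\langle d\psi,d\psi\rangle\big)w. \tag{2}$$

**Lemma 2.** *Let $w\in C^\infty(\Omega;\mathbb C)$, and put*
$$Q=\langle dw,dw\rangle,\qquad D=|w|^4+|Q|^2 .$$
*Suppose that $D>0$ on $\Omega$, and define the smooth functions*
$$h=-\frac{\overline Q\,Pw}{2D},\qquad \eta=hw,\qquad u=e^{\eta}w,$$
$$a=\frac{w\,\overline w^{\,2}\,Pw}{D}+2\langle dh,dw\rangle+\Box_g\eta+\langle d\eta,d\eta\rangle .$$
*Then $Pu=au$ and $\operatorname{supp}u=\Omega$.*

*Proof.* We have $\langle d\eta,dw\rangle=hQ+w\langle dh,dw\rangle$ and $Pw+2hQ=|w|^4Pw/D$. So (2) with $\psi=\eta$ reads $e^{-\eta}Pu=aw$. If $u$ vanished on a nonempty open set, then so would $w$, $Q$ and $D$. ∎

## 3. Proof of Theorem 1

### Step 1. A coordinate in which the coefficients vary slowly

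Let $\ell=\frac14\log|\det g|$, with the determinant taken in the coordinates $(\sigma,y)$. By (1),
$$2\langle d\varphi,dF\rangle=\partial_sF\quad\text{for all }F,\qquad \Box_g\varphi=\tfrac12\operatorname{div}_g\partial_s=\partial_s\ell. \tag{3}$$

Put $t=\sigma^{-M}$ with $M=8+4\gamma$. From now on we use the coordinates $(t,y)$, and all estimates concern large $t$. The notation $F=\mathcal O(\rho)$ means that $|\partial_{t,y}^\alpha F|\le C_\alpha\rho$ for **every** $\alpha$. Constants never depend on the integer $n$ introduced below.

Since $\partial_t=-(Mt)^{-1}\sigma\partial_\sigma$, every element of $\mathcal B$ is $\mathcal O(1)$. The function $\ell$ and the entries of $g^{-1}$ in the original coordinates lie in $\mathcal B$. Hence $\sigma^2P$ is a second-order operator in $\sigma\partial_\sigma=-Mt\partial_t$ and $\partial_y$, with coefficients in $\mathcal B$. Also $\sigma^{-2}=t^{2/M}$ and $dt=-Mt\,d\sigma/\sigma$. Therefore
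$$\text{the coefficients of }P\text{ are }\mathcal O(t^{9/4}),\qquad \varphi,\ell=\mathcal O(t^{1/4}),\qquad \langle dt,dt\rangle\ge c\,t^{7/4}. \tag{4}$$
Moreover, because $\partial_\sigma=-Mt^{1+1/M}\partial_t$,
$$\text{a function that is }\mathcal O(t^{-K})\text{ for every }K\text{ is flat.} \tag{5}$$
These are the only bounds used below.

### Step 2. The beams

For each large integer $n$, work on the slab $\Omega_n=\{|t-n|<1\}$ and set
$$\lambda_n=n^7,\qquad f_n=-\ell-t-t(t-n)^2,\qquad L_n=e^{-f_n}Pe^{f_n}.$$
Since $f_n=\mathcal O(n)$, the coefficients of $L_n$ are $\mathcal O(n^{17/4})$. By (1)–(3),
$$e^{-i\lambda\varphi}Pe^{i\lambda\varphi}=P+i\lambda(\partial_s+\partial_s\ell).$$
As $\partial_sf_n=-\partial_s\ell$, it follows that
$$e^{-f_n-i\lambda_n\varphi}\,P\,e^{f_n+i\lambda_n\varphi}=L_n+i\lambda_n\partial_s .$$

Define
$$T_nb=\frac{i}{\lambda_n}\int_0^sL_nb\;ds',\qquad b_n=\sum_{j=0}^{N}T_n^j1,$$
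with $N$ to be chosen. Since $i\lambda_n\partial_sT_n=-L_n$, the sum telescopes:
$$(L_n+i\lambda_n\partial_s)b_n=L_nT_n^N1 .$$

Let $\|\cdot\|_k$ be the $C^k$ norm on $\Omega_n$. The $s$-interval is finite, so $\|T_nb\|_k\le C_kn^{-11/4}\|b\|_{k+2}$. Iterating gives $\|T_n^j1\|_k\le C_{j,k}\,n^{-11j/4}$. Take $N=N(n)$ to be the largest integer in $[1,n]$ such that
$$\|T_n^j1\|_N\le n^{-5j/2}\qquad\text{for }1\le j\le N .$$
Since $5/2<11/4$, each fixed $N$ has this property for all large $n$. Thus $N(n)\to\infty$. Whenever $N(n)\ge k+2$, we have
$$\|b_n-1\|_k\le2n^{-5/2},\qquad \|L_nT_n^N1\|_k\le C_k\,n^{17/4-5N(n)/2}.$$
For a given $k$ this excludes only finitely many $n$, and for those the norms are finite.

We may therefore put $r_n=\log b_n$, using the principal branch, and
$$\psi_n=f_n+i\lambda_n\varphi+r_n,\qquad v_n=e^{\psi_n}.$$
On $\Omega_n$ these functions satisfy
$$r_n=\mathcal O(n^{-5/2}),\qquad \psi_n=\mathcal O(n^8),\qquad \frac{Pv_n}{v_n}=\frac{L_nT_n^N1}{b_n}=\mathcal O(n^{-K})\ \text{ for every }K. \tag{6}$$

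### Step 3. The sum of the beams

Choose $\chi\in C_c^\infty((-1,1);[0,1])$ with $\chi=1$ on $[-\frac34,\frac34]$, and write $\chi_n=\chi(t-n)$. For a large integer $n_0$, define
$$w=\sum_{n\ge n_0}\chi_nv_n\quad(t\ge n_0),\qquad w=\exp(\chi_{n_0}\psi_{n_0})\quad(t\le n_0), \tag{7}$$
where products with $\chi_n$ are extended by zero. Both expressions equal $v_{n_0}$ near $t=n_0$. So $w$ is smooth on $\Omega$, and it has no zeros in $\{t\le n_0\}$.

At a point with $t>n_0$, let $n$ and $n'$ be consecutive integers enclosing $t$, with $n$ the nearer one. Put
$$\delta=|t-n|\le\tfrac12,\qquad m=e^{f_n}=e^{-\ell-t-t\delta^2}.$$
Then
$$w=v_n+\chi_{n'}v_{n'},\qquad |v_n|=m\,|e^{r_n}|,\qquad |v_{n'}|=m\,e^{-(1-2\delta)t}\,|e^{r_{n'}}|. \tag{8}$$

We measure smooth functions on $\{t>n_0\}$ against powers of $m$. For $p\in\mathbb Z$, write

- $F\in\mathcal M_p$ if for every $\alpha$ and **some** $K$ we have $|\partial^\alpha F|\le C_\alpha t^{K}m^p$;
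- $F\in\mathcal N_p$ if for every $\alpha$ and **every** $K$ we have $|\partial^\alpha F|\le C_{\alpha,K}t^{-K}m^p$.

**Lemma 3.** *If $n_0$ is large, then $w\in\mathcal M_1$ and $Pw\in\mathcal N_1$. Moreover $D\ge c\,t^{-K}m^4$ on $\{t>n_0\}$ for some $c,K>0$.*

*Proof.* By (6), each derivative of a beam is bounded by its modulus times a power of $t$. So (8) gives $w\in\mathcal M_1$. Next,
$$Pw=Pv_n+\chi_{n'}Pv_{n'}+[P,\chi_{n'}]v_{n'}.$$
The first two terms obey the bounds of $\mathcal N_1$ by (6). The commutator vanishes unless $\delta\le\frac14$, and there $|v_{n'}|\le2e^{-t/2}m$. Hence $Pw\in\mathcal N_1$.

It remains to bound $D$ from below. If $\delta\le\frac14$, then (8) gives $|w|\ge m/2$ for large $t$.

If $\delta>\frac14$, then $w=v_n+v_{n'}$ near the point. Write
$$\theta=\psi_n-\psi_{n'}=f+i\mu\varphi+r,$$
where
$$f=(n-n')\,t\,(2t-n-n'),\qquad \mu=\lambda_n-\lambda_{n'},\qquad r=r_n-r_{n'}.$$
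Here $|f'(t)|=4t-n-n'\ge t$, while $|\mu|\le Ct^6$ and $r=\mathcal O(t^{-5/2})$. By (1) and (3), $d\varphi$ is orthogonal to itself and to $dt$, and
$$\langle d\theta,d\theta\rangle=f'(t)^2\langle dt,dt\rangle+i\mu\,\partial_sr+\langle2\,df+dr,dr\rangle. \tag{9}$$
By (4), the first term is at least $c\,t^{15/4}$. The other two have modulus at most $Ct^{7/2}$ and $Ct^{3/4}$ respectively. Thus $|\langle d\theta,d\theta\rangle|\ge1$ for large $t$.

Finally, $v_n\,d\theta=dw-w\,d\psi_{n'}$. Squaring this gives
$$v_n^2\langle d\theta,d\theta\rangle=Q-w\,\langle2\,dw-w\,d\psi_{n'},\,d\psi_{n'}\rangle. \tag{10}$$
Hence $m^2/2\le|Q|+Ct^Km|w|$ for some $C$ and $K$. So either $|Q|\ge m^2/4$ or $|w|\ge m/(4Ct^K)$. ∎

### Step 4. Conclusion

We now have $D>0$ on all of $\Omega$. Lemma 2 gives smooth $u$ and $a$ with $Pu=au$ and $\operatorname{supp}u=\Omega$. To prove flatness, we count powers of $m$.

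The classes $\mathcal M_p$ and $\mathcal N_p$ are vector spaces, closed under differentiation and complex conjugation. By the Leibniz rule,
$$\mathcal M_p\mathcal M_q\subset\mathcal M_{p+q},\qquad \mathcal M_p\mathcal N_q\subset\mathcal N_{p+q}.$$
The coefficients of $\Box_g$ and of $\langle\cdot,\cdot\rangle$ lie in $\mathcal M_0$, so $Q\in\mathcal M_2$ and $D\in\mathcal M_4$. Each derivative of $1/D$ is a linear combination of terms $D^{-j-1}\,\partial^{\alpha_1}D\cdots\partial^{\alpha_j}D$. Lemma 3 therefore gives $1/D\in\mathcal M_{-4}$.

Since $Pw\in\mathcal N_1$, the formulas of Lemma 2 give in turn
$$h\in\mathcal N_{-1},\qquad \eta\in\mathcal N_0,\qquad a\in\mathcal N_0,\qquad e^\eta\in\mathcal M_0,\qquad u\in\mathcal M_1 .$$
As $m\le Ce^{-t/2}$, we have $\mathcal M_1\subset\mathcal N_0$. By (5), both $u$ and $a$ are flat. This proves Theorem 1. ∎

## 4. Complement: degenerate metrics and arbitrary singularities

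This section is not needed for Theorem 1. It removes all growth hypotheses, including the bound on $\det g$.

**Theorem 4.** *Let $g$ be any smooth Lorentzian metric on $\Omega$ with $\langle d\sigma,d\sigma\rangle>0$. Let $\varphi$ be a smooth real solution of (1), and let $P=\Box_g+V$ with any $V\in C^\infty(\Omega;\mathbb C)$. Then there are smooth $u,a$ with $Pu=au$ and $\operatorname{supp}u=\Omega$ that are flat locally uniformly in $y$.*

*They are flat uniformly in $y$ if $g$, $1/\det g$, $1/\langle d\sigma,d\sigma\rangle$, $\varphi$ and $V$ are bounded with all derivatives on each set $\{\sigma>\varepsilon\}$.*

*Proof.* We choose $t$ so that (4) holds on growing portions of the slabs.

Take open sets $\mathcal I_j=\mathcal I_j'\times J_j\Subset\mathcal I$, where $J_j$ is an interval containing $0$, and cutoffs $\zeta_j\in C_c^\infty(\mathcal I_j)$. Choose them so that, on each compact subset of $\mathcal I$, we have $\zeta_j=1$ for all large $j$. Under the additional hypothesis of the theorem, take instead $\mathcal I_j=\mathcal I$ and $\zeta_j=1$.

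By the *data* we mean $\varphi$, $\ell$, $1/\langle d\sigma,d\sigma\rangle$, and the coefficients of $P$ in the coordinates $(\sigma,y)$. Choose integers $2\le R_1<R_2<\cdots$ such that $\log R_j$ bounds the $C^j$ norms of $\zeta_j$ and of the data on $[2^{-j-1}\sigma_0,\sigma_0/2]\times\mathcal I_j$. Define the coordinate $t\in(1,\infty)$ by
$$\sigma=\sigma_0\sum_{j\ge1}2^{-j}\,t^{-1/R_{j+1}}.$$

For $R_j\le n<R_{j+1}$, put $j(n)=j$ and $\Omega_n^*=\{|t-n|<1,\ y\in\mathcal I_j\}$. On this set $t<R_{j+1}$, so the $j$-th term of the series gives $\sigma\ge2^{-j-1}\sigma_0$. Also $\sigma\le\sigma_0/2$ there for large $n$, and $\sigma=\mathcal O(1)$. Since $j(n)\to\infty$, the data and $\zeta_{j(n)}$ are $\mathcal O(\log n)$ on $\Omega_n^*$.

We have $\partial_\sigma=-(t/\kappa)\partial_t$, where $\kappa=-t\,d\sigma/dt$. Termwise differentiation shows that $|\kappa^{(k)}|\le k!\,\kappa$ and that $c_\varepsilon t^{-\varepsilon}\le\kappa\le\sigma_0$ for every $\varepsilon>0$. Hence $1/\kappa=\mathcal O(t^\varepsilon)$. It follows that (4) holds on the sets $\Omega_n^*$. Since $\sigma\ge\sigma_0/t$, (5) also holds. In the uniform case $\Omega_n^*=\Omega_n$, and Steps 2–4 apply unchanged.

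In the general case, carry out Step 2 on $\Omega_n^*$. Then replace $r_n$ by $\zeta_{j(n)}r_n$, extended by zero to $\Omega_n$. The new $r_n$ is $\mathcal O(n^{-5/2}\log n)$. Define $w$ by (7). For large $n_0$ we still have $D>0$, for the following reasons.

- Where $\delta\le\frac14$, (8) still gives $|w|\ge m/2$.
- Where $\delta>\frac14$ and the point lies in $\Omega_n^*\cup\Omega_{n'}^*$, the first term of (9) still dominates, since $t^{7/2}\log t=o(t^{15/4})$.
- At the remaining points with $\delta>\frac14$, the function $r$ vanishes nearby. So (9) reduces to its first term, which is positive.

In the last two cases, (10) shows that $w$ and $Q$ cannot both vanish. Lemma 2 now gives $u$ and $a$ on all of $\Omega$.

Over any open $U\Subset\mathcal I$, we have $\zeta_{j(n)}=1$ for large $n$. The estimates of Steps 3–4 therefore hold for $y\in U$ and large $t$, and they give flatness over $U$. ∎

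**Example: uniform flatness can fail without a bound on $\det g$.** Take $\Omega=(0,1)\times(-1,1)^3$, $\xi=0$ and $\varphi=y^1/2$. Put
$$\tau=1-s,\qquad x=y^1+s-1,\qquad z=y^2,\qquad \rho=\sigma+z^2,$$
$$g=-d\tau^2+dx^2+d\rho^2+\tau^2dz^2 .$$
The entries of $g$ are polynomials, (1) holds, and $\langle d\sigma,d\sigma\rangle=1+4z^2/\tau^2\ge1$. However, $\det g=-\tau^2$.

Suppose that $u$ and $a$ are uniformly flat and that $\Box_gu=au$. Extend both by zero to $\sigma\le0$. For small $\varepsilon$, consider the region $\tau,|x|,|\rho|<\varepsilon$ in the coordinates $(\tau,x,\rho,z)$. There $a$ is bounded, $u$ extends as a $C^3$ function to $\tau=0$, and $u=0$ for $z^2\ge\varepsilon$. The equation is
$$u_{\tau\tau}+\tau^{-1}u_\tau=u_{xx}+u_{\rho\rho}+\tau^{-2}u_{zz}-au .$$
Thus $u_{zz}=\tau u_\tau+O(\tau^2)$. At $\tau=0$ this gives $\partial_z^2u=0$ and $\partial_z^2u_\tau=u_\tau$. Compact support in $z$ forces $u=u_\tau=0$ there.

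Consequently the energy density
$$E=|u|^2+|u_\tau|^2+|u_x|^2+|u_\rho|^2+\tau^{-2}|u_z|^2$$
tends to $0$ uniformly as $\tau\to0$. The equation gives
$$\partial_\tau E\le2\operatorname{Re}\big[\partial_x(\overline{u_\tau}u_x)+\partial_\rho(\overline{u_\tau}u_\rho)+\tau^{-2}\partial_z(\overline{u_\tau}u_z)\big]+CE .$$
Integrate over $\{|x|,|\rho|<\varepsilon-\tau,\ |z|<1\}$ and apply Grönwall's inequality. This shows that $u$ vanishes on a nonempty open subset of $\Omega$, so $\operatorname{supp}u\ne\Omega$.
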